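\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[cm,headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremJZ}{Theorem JZ}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\om{\omega}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\d{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
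\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand\pLA[1]{\textup{(LA$_#1$)}}
\newcommand\pLE{\textup{(LE)}}
\newcommand\cW{\textup{(W)}}
\newcommand\CE{C_{\mathrm E}}
\newcommand\CM{C_{\mathrm M}}

\begin{document}
\title{On the approximation assumption in the $C^1$ Whitney extension theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whitney extension theorem, Lipschitz extension, smooth approximation, super-reflexive spaces}
\subjclass{46G05, 46T20, 46B80}
\begin{abstract}
M.~Johanis and L.~Zajíček proved the $C^1$ Whitney extension theorem for mappings between Banach spaces $X$ and $Y$ under two assumptions:
Lipschitz mappings into $Y$ extend from subsets of $X$, and they can be approximated by $C^1$-smooth Lipschitz mappings.
We show that the first assumption implies the second one in three situations:
$X$ is super-reflexive and $Y$ is arbitrary; $X$ is arbitrary and $Y$ is not an $\mathcal L_\infty$-space; $X^*$ is separable and $Y$ is a Lipschitz retract of its bidual.
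For all these pairs Whitney's theorem holds if and only if Lipschitz mappings extend.
No basis or approximation property is required, and in the first two cases the density of $X$ is arbitrary.
The main tool is an averaging operator along curves of finite $q$-variation which depends on the curve in a Lipschitz way.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$, $Y$ be real Banach spaces, $A\subset X$ a closed set, and $f\colon A\to Y$.
We say that $f$ satisfies condition {\cW} with $G$ if
\begin{itemize}
\item[(W)\ ] $G\colon A\to\mathcal L(X;Y)$ is continuous, and for all $x\in A$ and $\ve>0$ the mapping $f-G(x)$ is $\ve$-Lipschitz on a relative neighbourhood of $x$ in~$A$.
\end{itemize}
Restrictions of $C^1$-smooth mappings satisfy \cW, and Hassler Whitney \cite{Wh} proved the converse for $X=\R^n$, $Y=\R$.
Infinite-dimensional versions were studied in \cite{AFK}, \cite{JS1}, \cite{JS2}.
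Our starting point is the following theorem of Michal Johanis and Luděk Zajíček.
It uses the Lipschitz extension property {\pLE} and the property \pLA k of approximation by $C^k$-smooth Lipschitz mappings, $k\in\N\cup\{\infty\}$; see Definition~\ref{d:prop}.

\begin{theoremJZ}[{\cite[Section~4]{JZ}}]
If the pair $(X,Y)$ has properties {\pLE} and \pLA k, then there is $K>0$ for which the following holds:
\begin{itemize}
\item[\textup{(E$_k$)}\ ] Whenever $A\subset X$ is closed and $f\colon A\to Y$ satisfies {\cW} with $G$, there is an extension $g\in C^1(X;Y)$ of $f$ which is $C^k$-smooth on $X\setminus A$ and has $Dg=G$ on $A$.
If $f$ is $L$-Lipschitz and $\sup_A\norm G\le L$, then $g$ can be chosen $KL$-Lipschitz.
\end{itemize}
\end{theoremJZ}

Property {\pLE} has been studied extensively, while much less is known about the vector-valued property \pLA1.
In all the examples collected in \cite{JZ} either one of the spaces is an absolute Lipschitz retract, or $X$ has an unconditional basis.
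Recently Zhouzhe Wang \cite{Wa} worked with non-separable unconditional decompositions and proved Whitney's theorem for all pairs of Hilbert spaces, with extensions analytic outside~$A$.
We show that for large classes of pairs the assumption \pLA1 can be omitted.

\begin{theorem}\label{t:main}
Let $X$, $Y$ be Banach spaces satisfying at least one of the following conditions:
\begin{enumerate}[(a)]
\item $X$ is super-reflexive;
\item $Y$ is not an $\mathcal L_\infty$-space;
\item $X^*$ is separable and $Y$ is a Lipschitz retract of $Y^{**}$ (e.g.\ $Y$ is a dual space).
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item The pair $(X,Y)$ has property \pLE.
\item Every mapping from a closed subset of $X$ to $Y$ that satisfies {\cW} has an extension in $C^1(X;Y)$.
\item Statement \textup{(E$_1$)} holds with some $K>0$.
\end{enumerate}
If real functions on $X$ have the approximation property \pLA k, then these statements imply \textup{(E$_k$)}.
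\end{theorem}

In (a) nothing is assumed about $Y$, and in (b) nothing is assumed about $X$.
Condition (b) holds for every infinite-dimensional $Y$ that is reflexive or has finite cotype.
The implication (ii)$\Rightarrow$(i) is elementary and we include it for completeness; the substance of the theorem is (i)$\Rightarrow$(iii).
By \cite{B} and \cite{NPSS} the pairs in the next corollary have \pLE.
In \cite{JZ} they are covered under the additional assumption that $X$ has an unconditional Schauder basis.

\begin{corollary}
Statement \textup{(E$_1$)} holds whenever $X$ has an equivalent norm with modulus of smoothness of power type~$2$ and $Y$ has an equivalent norm with modulus of convexity of power type~$2$.
In particular, for $1<r\le2\le p<\infty$ we may take for $X$ any closed subspace of $L_p(\mu)$ or of the Schatten class $S_p$, and for $Y$ any closed subspace of $L_r(\nu)$ or~$S_r$.
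\end{corollary}

Theorem~\ref{t:main} rests on the following two results, of which the first one is our main contribution.

\begin{theorem}\label{t:approx}
Let $X$ be a super-reflexive space with property \pLA k (for $k=1$ this is automatic) and let $Y$ be a Banach space.
If $(X,Y)$ has property \pLE, then $(X,Y)$ has property \pLA k.
\end{theorem}

\begin{theorem}\label{t:dich}
If $X$ is not super-reflexive and $(X,Y)$ has property \pLE, then $Y^{**}$ is an absolute Lipschitz retract.
\end{theorem}

The usual way to approximate vector-valued mappings goes back to Nicole Moulis \cite{Mo} (see also \cite[Chapter~7]{HJ}).
One cuts off the expansion of $x$ at a place which depends on $x$, and unconditionality makes this operation Lipschitz.
Without unconditionality we still know that in a super-reflexive space the partial sums of $x$ form a curve of finite $q$-variation.
In Section~\ref{s:curves} we choose the cut at random, by a random walk along this curve with steps of many different sizes, and we show that the averages are Lipschitz in~$x$.
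Theorem~\ref{t:approx} is deduced in Section~\ref{s:approx}.
Theorem~\ref{t:dich} is proved in Section~\ref{s:dich} by adapting the construction from OpenAI's preprint \cite{O}, where it is shown that non-trivial Markov type implies super-reflexivity.
Section~\ref{s:main} contains the proof of Theorem~\ref{t:main} and describes the pairs that we are not able to treat.

\section{Preliminaries}

\subsection{Basic notation}
We write $U_X$ and $B_X$ for the open and the closed unit ball of~$X$.
Fix $q\in[2,\infty)$.
If $\ga$ maps a linearly ordered set into a normed space, then its $q$-variation on an interval $I$ is
\[
\om_\ga(I)=\sup\Bigl\{\Bigl(\sum\nolimits_i\norm{\ga(t_i)-\ga(t_{i-1})}^q\Bigr)^{1/q};\ t_0<\dots<t_n\text{ in }I\Bigr\}.
\]
It is a seminorm in $\ga$, and for $s\le u\le t$ we have $\om_\ga[s,t]\le\om_\ga[s,u]+\om_\ga[u,t]$ and $\om_\ga[s,u]^q+\om_\ga[u,t]^q\le\om_\ga[s,t]^q$.
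The ordinary variation is denoted by $\Var_I\ga$.
Intervals of ordinals carry the order topology, and all measures are Radon.

\subsection{Lipschitz extension and approximation}

\begin{definition}[\cite{JZ}]\label{d:prop}
Let $C\ge1$.
The pair $(X,Y)$ has property {\pLE} with $C$ if each $L$-Lipschitz mapping from a subset of $X$ to $Y$ extends to a $CL$-Lipschitz mapping on~$X$.
It has property \pLA k with $C$ if each $L$-Lipschitz $f\colon U_X\to Y$ is a uniform limit of $CL$-Lipschitz mappings from $C^k(U_X;Y)$.
The space $X$ has \pLA k if $(X,\R)$ has it.
\end{definition}

Up to the constants, these properties do not depend on the choice of equivalent norms (\cite[Section~2]{JZ}).
Property {\pLE} and the scalar property \pLA k pass to closed subspaces of $X$ with the same constants.
If $\dim X<\infty$, then dilation and convolution show that $(X,Y)$ has \pLA\infty\ with~$1$.

\begin{fact}\label{f:known}\hfill
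\begin{enumerate}[(a)]
\item Every super-reflexive space has \pLA1 \textup(\cite{J}\textup).
\item Let $X$ be separable and $Y$ an absolute Lipschitz retract.
If $X$ has \pLA k, or if $k=1$ and $X^*$ is separable, then $(X,Y)$ has \pLA k \textup(\cite[Corollary~7.65, Theorem~7.79]{HJ}, cf.\ \cite[Section~2.3]{JZ}\textup).
\item If $X$ has \pLA k, then each open covering of $U_X$ admits a subordinated locally finite $\sigma$-discrete partition of unity by $C^k$-smooth Lipschitz functions \textup(\cite[Lemma~7.85]{HJ}\textup).
\end{enumerate}
\end{fact}

All the smoothing in this paper is done by the next lemma.

\begin{lemma}\label{l:smooth}
Let $X$ have \pLA k with $\CM$, let $g\colon U_X\to Y$, and let $C,L_1,L_2>0$.
Suppose that each point of $U_X$ is the centre of an open ball $V\subset U_X$ on which $g(x)=H(x,\Phi(x))$, where
\begin{itemize}
\item $\Phi\colon V\to\ell_\infty^N$ is $1$-Lipschitz,
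\item $H\colon V\times\ell_\infty^N\to Y$ satisfies $\norm{H(x,a)-H(y,b)}\le L_1\norm{x-y}+L_2\norm{a-b}$,
\item $H(x,a)=H(y,a)$ if $x-y\in X_0$, where $X_0$ is a closed subspace such that $(X/X_0,Y)$ has \pLA k with~$C$.
\end{itemize}
(Here $N$, $\Phi$, $H$, $X_0$ may depend on $V$.)
Then for each $L>CL_1+\CM L_2$ the mapping $g$ is a uniform limit of $L$-Lipschitz mappings from $C^k(U_X;Y)$.
\end{lemma}
\begin{proof}
Fix $L'$ with $CL_1+\CM L_2<L'<L$ and one of the balls $V$.
Each $H(\cdot,b)$ induces a mapping on an open ball of $X/X_0$.
Its pointwise Lipschitz constants are at most $L_1$, so it is $L_1$-Lipschitz.
Hence for $\rho>0$ and $b\in\rho\Z^N$ there is a $CL_1$-Lipschitz $H_b\in C^k(V;Y)$ with $\norm{H_b-H(\cdot,b)}\le\rho$.
Let $\eta>0$, let $\zeta$ be a $C^\infty$-smooth probability density supported in $\eta B_{\ell_\infty^N}$, and denote by $[c]$ the point $c$ rounded down to $\rho\Z^N$.
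Then
\[
\widetilde H(x,a)=\int\zeta(a-c)H_{[c]}(x)\d c
\]
is $C^k$-smooth, and it is $CL_1$-Lipschitz in $x$.
Since $\norm{H_{[c]}(x)-H(x,c)}\le(1+L_2)\rho$, for small $\rho$ it is $(L_2+\eta)$-Lipschitz in $a$ and $\norm{\widetilde H-H}\le(L_2+1)\eta$.
Substitute for $a$ a $\CM$-Lipschitz $C^k$-smooth approximation of $\Phi$, found coordinatewise.
This shows that on $V$ the mapping $g$ is a uniform limit of $L'$-Lipschitz $C^k$-smooth mappings.

We glue these as in \cite[Theorem~7.86]{HJ}.
Let $\{\psi_{n\al}\}$ be a partition of unity from Fact~\ref{f:known}(c) subordinated to the balls with halved radii, where for each $n\in\N$ the functions $\psi_{n\al}$ have disjoint supports.
Let $L_{n\al}\ge1$ be a Lipschitz constant of $\psi_{n\al}$, and let $g_{n\al}$ be an approximation as above on the corresponding ball $V$, with error at most $\eta2^{-n}/L_{n\al}$.
Then $\tilde g=\sum\psi_{n\al}g_{n\al}$ is $C^k$-smooth, $\norm{\tilde g-g}\le\eta$, and
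$D\tilde g=\sum\psi_{n\al}Dg_{n\al}+\sum D\psi_{n\al}\cdot(g_{n\al}-g)$ has norm at most $L'+\eta$.
\end{proof}

\section{Averaging along curves of finite $q$-variation}\label{s:curves}

\subsection{Polygons}
Let $\rho>0$.
A \emph{$\rho$-polygon} is a mapping $\ga$ from $[0,\infty)$ to a normed space which is affine on each $[i,i+1]$, $i=0,1,\dots$, and satisfies $\norm{\ga(s)-\ga(t)}\ge\rho|s-t|$ for all $s$,~$t$.
The point of the next proposition is that $K_0$ does not depend on~$\rho$.

\begin{proposition}\label{p:polygon}
There is $K_0=K_0(q)$ with the following property.
Given $W,\rho>0$, there is $\de>0$, and to every $\rho$-polygon $\ga$ and every $s\ge0$ we can assign a probability on $\{t\ge s;\ \om_\ga[s,t]\le2W\}$, determined by the restriction of $\ga$ to $[s,\infty)$, so that the following holds.
Denote by $B^\ga F(s)$ the integral of $F$ with respect to this probability.
If $F$ maps $[0,\infty)$ to a Banach space and $\norm{F(s)-F(t)}\le\om_\ga[s,t]$ for $s\le t$, then
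\begin{enumerate}[(a)]
\item $\Var_IB^\ga F\le K_0W$ whenever $\om_\ga(I)\le16W$;
\item $\sup\norm{B^\ga F-B^{\ga'}F}\le K_0\,\om_{\ga-\ga'}[0,\infty)$ for every $\rho$-polygon $\ga'$ with $\om_{\ga-\ga'}[0,\infty)\le\de$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an integer $\lambda\ge6\cdot72^q$ and put
\[
D=3\lambda^q,\qquad\vartheta=\tfrac17(500\lambda D)^{-2},\qquad M=2^{q+1}/\vartheta,\qquad M_1=(4M+1)(q+1)3^q.
\]
These numbers depend only on $q$.
Let $W_j=\lambda^{-j}W$ and $\de_j=W_j/M$.
Choose $J\ge1$ with $2W_{J-1}\le\rho$ and put $\de=W_J/M_1$.
We write $\om=\om_\ga$.
Objects built from $\ga'$ get a prime, and $v=\ga-\ga'$.

\emph{Step 1: almost additive lengths.}
Let $c_j(r)=r\max\{1,(r/\de_j)^q\}$.
For a compact interval $I$ define
\[
\ell_j(I)=\inf\sum\nolimits_ic_j(\om(I_i))\quad(0\le j<J),\qquad\ell_J(I)=\Var_I\ga,
\]
where the infimum is over the finite divisions of $I$ into intervals $I_i$.
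It suffices to use divisions with $\om(I_i)\le2\de_j$.
Indeed, by the superadditivity of $\om^q$, an interval with $\om=r\de_j$, $r>2$, can be divided into at most $r^q+1\le r^{q+1}$ intervals with $\om\le\de_j$.
An interval with $\om(I)\le2W_{J-1}$ has length at most $1$, and on such an interval $\Var_I\ga\le2\om(I)$ and $\Var_Iv\le2\om_v(I)$.
It follows that the $\ell_j$ are monotone and subadditive, and
\begin{gather}
\om\le\ell_j\le\ell_{j+1}\le\lambda^q\ell_j\quad(j<J),\label{e:compare}\\
\ell_j[s,u]+\ell_j[u,t]\le\ell_j[s,t]+\vartheta W_j\quad(s\le u\le t).\label{e:defect}
\end{gather}
For \eqref{e:defect} note that cutting the piece which contains $u$ costs at most $c_j(2\de_j)=\vartheta W_j$.
As $\ell_j\le\ell_J$, the function $\ell_j[s,t]$ is locally Lipschitz in $s$ and~$t$.
Further,
\begin{equation}\label{e:perturb}
\ell_j'(I)\le\ell_j(I)+M_1\om_v(I)\le2W_j\quad\text{whenever }\ell_j(I)\le W_j,
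\end{equation}
and the same holds with $\ga$ and $\ga'$ interchanged.
This is clear for $j=J$.
For $j<J$ take an almost optimal division as above, and merge neighbours as long as some of them satisfy $\om(I_i)+\om(I_{i+1})\le\de_j$.
The sum does not increase and at most $4M+1$ pieces remain.
Now use that $\om_v\le\de_j$ and that $c_j$ is $(q+1)3^q$-Lipschitz on $[0,3\de_j]$.

A compact interval with $0<\ell_j(I)\le W_j$ will be called a \emph{$j$-window}.
By \eqref{e:defect}, an interval with $0<\ell_j(I)\le aW_j$ can be divided into at most $2a+1$ such windows.
For a locally Lipschitz mapping $G$ from $[0,\infty)$ to a Banach space put
\[
O_j(G)=\sup_I\frac{\diam G(I)}{W_j},\qquad V_j(G)=\sup_I\frac{\Var_IG}{W_j},\qquad\Lambda_j(G)=\sup_I\frac{\Var_IG}{\ell_j(I)},
\]
where $I$ runs through the $j$-windows.
Then $O_j\le V_j\le\Lambda_j$, and \eqref{e:compare} gives
\begin{equation}\label{e:levels}
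O_{j+1}\le\lambda O_j,\qquad V_j\le DV_{j+1},\qquad\Lambda_{j+1}\le\Lambda_j.
\end{equation}

\emph{Step 2: the operators.}
Let $k_j(s,t)=\min\{1,\ell_j[s,t]/W_j\}$ for $t\ge s$ and $k_j(s,t)=0$ for $t<s$.
This is a continuous distribution function in $t$, and it is non-increasing in~$s$.
Define
\[
A_jG(s)=\int G(t)\d_tk_j(s,t),\qquad B_{J+1}=\mathrm{Id},\qquad B_j=A_jB_{j+1}^2,\qquad B^\ga=B_0.
\]
Using the quantiles of $k_j(s,\cdot)$ we see that $A_j$ is an average of operators $G\mapsto G\circ\tau$, where $\tau$ is non-decreasing, $\tau(s)\ge s$, and $\ell_j[s,\tau(s)]\le W_j$.
By downward induction the same is true for $B_{j+1}^2$, and also for $B_j$ with $2W_j$ in place of~$W_j$.
Thus $B^\ga$ is given by probabilities of the required kind.
Moreover, all these $\tau$ map a given $j$-window into one interval with $\ell_j\le3W_j$, so
\begin{equation}\label{e:shift}
O_j(B_{j+1}^2G)\le7O_j(G),\qquad V_j(B_{j+1}^2G)\le7V_j(G).
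\end{equation}
If $k$, $\bar k$ are continuous distribution functions of compactly supported probabilities, then integration by parts yields
\begin{equation}\label{e:parts}
\Bigl\|\int G\d k-\int G\d\bar k\Bigr\|\le\int|k-\bar k|\d\Var G.
\end{equation}
Summing this over a division of a $j$-window $I=[a,b]$ we get $\Var_IA_jG\le\int\bigl(k_j(a,\cdot)-k_j(b,\cdot)\bigr)\d\Var G$.
The integrand is at most $\ell_j(I)/W_j$, and it vanishes outside $\{t\ge a;\ \ell_j[a,t]\le2W_j\}$.
So $A_jG$ is locally Lipschitz and
\begin{equation}\label{e:Lambda}
\Lambda_j(A_jG)\le5V_j(G),\qquad\Lambda_j(B_jG)\le35V_j(G).
\end{equation}

\emph{Step 3: the operator $B_j^2$ turns bounded oscillation into bounded variation.}
We prove by downward induction that
\begin{equation}\label{e:key}
V_j(B_j^2G)\le500\,O_j(G)\quad\text{for every $G$ and }0\le j\le J.
\end{equation}
Put $G_1=B_{j+1}^2G$, so that $B_j^2G=A_jB_{j+1}^2A_jG_1$.
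Fix a $j$-window $I=[a,b]$.
Let $m(t)=\ell_j[a,t]$ and $I_r=\{t\ge a;\ m(t)\le rW_j\}$.
The values of $B_{j+1}^2A_jG_1$ on $I$ depend only on the values of $A_jG_1$ on~$I_2$.
For $s\in I_2$ put $\bar k(s,t)=\min\{1,(m(t)-m(s))^+/W_j\}$ and
\[
S(s)=\int G_1(t)\d_t\bar k(s,t)=\frac1{W_j}\int_{m(s)}^{m(s)+W_j}G_1(m^{-1}(r))\d r,\qquad E(s)=A_jG_1(s)-S(s),
\]
where $m^{-1}(r)$ is the first point at which $m=r$.
The second formula for $S$ and \eqref{e:shift} give
\[
\Var_IB_{j+1}^2S\le\Var_{I_2}S\le2\diam G_1(I_3)\le98\,W_jO_j(G).
\]
If $j=J$, then $\ell_j$ is additive and $E=0$.
Let $j<J$.
By \eqref{e:defect} we have $|k_j(s,\cdot)-\bar k(s,\cdot)|\le\vartheta$, and this difference vanishes outside~$I_3$.
So \eqref{e:parts}, \eqref{e:levels}, and the inductive hypothesis imply
\[
\sup\nolimits_{I_2}\norm E\le7\vartheta W_jV_j(G_1)\le7\vartheta\cdot500\lambda D\,W_jO_j(G).
\]
Extend $E$ continuously by constants outside $I_2$ and use the inductive hypothesis once more:
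\[
\Var_IB_{j+1}^2E\le500DW_jO_{j+1}(E)\le2\cdot500\lambda D\sup\norm E\le2W_jO_j(G).
\]
Hence $V_j(B_{j+1}^2A_jG_1)\le100\,O_j(G)$, and \eqref{e:key} follows from~\eqref{e:Lambda}.

Our mapping $F$ is locally Lipschitz, $O_j(F)\le1$ for all $j$, and $V_J(F)\le1$.
With $D_1=500D$ we therefore have
\begin{equation}\label{e:F}
V_j(B_{j+1}^2F)\le D_1,\qquad\Lambda_j(B_jF)\le5D_1\qquad(0\le j\le J).
\end{equation}
If $\om(I)\le16W$, then $\ell_0(I)\le16(16M)^qW$, and so (a) follows.

\emph{Step 4: dependence on the polygon.}
Put $w_j(s)=\sup\{\om_v[s,t];\ \ell_j'[s,t]\le2W_j\}$.
Suppose that $k_j(s,t)\ne k_j'(s,t)$.
Then one of the numbers $\ell_j[s,t]$, $\ell_j'[s,t]$ is less than $W_j$.
By \eqref{e:perturb} both are at most $2W_j$ and they differ by at most $M_1w_j(s)$.
So \eqref{e:parts} gives the pointwise estimate
\begin{equation}\label{e:onestep}
\norm{(A_j-A_j')G}\le5M_1V_j(G)\,w_j.
\end{equation}
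Next we claim that for $j<J$ and for continuous $H$
\begin{equation}\label{e:gain}
\norm H\le w_{j+1}\quad\Longrightarrow\quad\norm{A_j'H}\le\tfrac1{72}w_j\ \text{ and }\ \norm{A_j'B_{j+1}'H}\le\tfrac1{72}w_j.
\end{equation}
Fix $s$ and let $t_i$ be the first point with $\ell_j'[s,t_i]=iW_{j+1}$.
Both $\norm{H(t)}$ and $\norm{B_{j+1}'H(t)}$ are bounded by $\sup\{\om_v[t,u];\ \ell_j'[t,u]\le4W_{j+1}\}$, which for $t\in[t_{i-1},t_i]$ is at most $\om_v[t_{i-1},t_{i+5}]$.
The distribution $k_j'(s,\cdot)$ gives mass $1/\lambda$ to each $[t_{i-1},t_i]$, $1\le i\le\lambda$.
The intervals $[t_{i-1},t_{i+5}]$ form six non-overlapping families, so by Hölder's inequality and the superadditivity of $\om_v^q$
\[
\frac1\lambda\sum_{i=1}^\lambda\om_v[t_{i-1},t_{i+5}]\le\Bigl(\frac6\lambda\Bigr)^{1/q}\om_v[s,t_{\lambda+5}]\le\frac{w_j(s)}{72}.
\]
This proves \eqref{e:gain}.
The operators $\Delta_j=B_j-B_j'$ satisfy $\Delta_{J+1}=0$ and
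\[
\Delta_j=(A_j-A_j')B_{j+1}^2+A_j'\Delta_{j+1}B_{j+1}+A_j'B_{j+1}'\Delta_{j+1}.
\]
Let $\sigma=70M_1$.
By downward induction, $\norm{\Delta_jG}\le\sigma\Lambda_j(G)w_j$ for every $G$.
Indeed, by \eqref{e:levels}, \eqref{e:shift}, \eqref{e:Lambda}, \eqref{e:onestep}, and \eqref{e:gain} the three terms contribute at most $35M_1$, $\frac{35}{72}\sigma$, and $\frac1{72}\sigma$ times $\Lambda_j(G)w_j$.
A second downward induction gives $\norm{\Delta_jF}\le\sigma D_1w_j$.
Here we use \eqref{e:F}, and in the middle term we apply the previous estimate to $G=B_{j+1}F$; the three terms contribute at most $5M_1$, $\frac5{72}\sigma$, and $\frac1{72}\sigma$ times $D_1w_j$.
For $j=0$ we obtain~(b).
\end{proof}

\subsection{Random cuts}

\begin{definition}
Let $\kappa$ be a limit ordinal and $Z$ a normed space.
A system of continuous mappings $\ga_x\colon[0,\kappa)\to Z$, $x\in U_X$, is \emph{admissible} if $\om_{\ga_x-\ga_y}[0,\kappa)\le\norm{x-y}$ for $x,y\in U_X$, and the tails
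\[
d_\al(x)=\om_{\ga_x}[\al,\kappa),\qquad d_\kappa(x)=0,
\]
are finite and continuous in $\al\in[0,\kappa]$.
A system of mappings $F_x$ from $[0,\kappa)$ to a Banach space is \emph{dominated} by it if
$\norm{F_x(\al)-F_x(\be)}\le\norm{\ga_x(\al)-\ga_x(\be)}$ and $\norm{F_x(\al)-F_y(\al)}\le\norm{x-y}$ for all $x$, $y$, $\al$,~$\be$.
\end{definition}

Note that the functions $d_\al$ are $1$-Lipschitz.

\begin{lemma}\label{l:ordinal}
Let $\{\ga_x\}$ be admissible and $\ve>0$.
For $x\in U_X$ and $\be<\kappa$ there is a probability $\mu_{x,\be}$ on $\{\al\le\be;\ \om_{\ga_x}[\al,\be]\le\ve\}$, determined by the restriction of $\ga_x$ to $[0,\be]$, such that for every dominated system $\{F_x\}$
the mappings $G_\be(x)=\int F_x\d\mu_{x,\be}$ are $(5K_0+1)$-Lipschitz, and the variation of $\be\mapsto G_\be(x)$ on $I$ is at most $2K_0\ve$ whenever $\om_{\ga_x}(I)\le3\ve$.
\end{lemma}
\begin{proof}
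Let $S=\{\al_0>\dots>\al_n\}\subset[0,\kappa)$ and put $\al_i=\al_n$ for $i>n$, $\rho=\ve/(n+1)$, $W=\ve/4$.
Let $\bar\ga_x$ be the $\rho$-polygon in $Z\oplus_\infty\R$ with $\bar\ga_x(i)=(\ga_x(\al_i),\rho i)$.
Its first coordinate is the average of the mappings $t\mapsto\ga_x(\al_{\lfloor t+r\rfloor})$, $0\le r<1$.
Therefore
\[
\om_{\bar\ga_x-\bar\ga_y}[0,\infty)\le\norm{x-y},\qquad\om_{\bar\ga_x}[i,l]\le\om_{\ga_x}[\al_l,\al_i]+\ve\quad(i\le l\le n).
\]
For a mapping $F$ on $S$ let $\bar F$ be equal to $F(\al_i)$ on $[i,i+\frac12]$ and affine on $[i+\frac12,i+1]$.
Define a probability $\mu^S_{x,\al_i}$ on $S\cap[0,\al_i]$ by $\int F\d\mu^S_{x,\al_i}=B^{\bar\ga_x}\bar F(i)$.
If it charges $\al_l$, $i<l\le n$, then $\om_{\bar\ga_x}[i,l-\frac12]\le\ve/2$.
Since $\bar\ga_x$ is affine on $[l-1,l]$, it follows that $\om_{\bar\ga_x}[i,l]\le\ve$.

For a dominated system we have $\norm{\bar F_x(s)-\bar F_x(t)}\le5\om_{\bar\ga_x}[s,t]$ and $\norm{\bar F_x-\bar F_y}\le\norm{x-y}$.
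So Proposition~\ref{p:polygon} gives both required estimates for the measures $\mu^S_{x,\be}$, $\be\in S$.
(The Lipschitz estimate is obtained for $\norm{x-y}\le\de$, which suffices because $U_X$ is convex.)

Fix an ultrafilter on the finite subsets of $[0,\kappa)$ which contains all the sets $\{S;\ S\supset S_0\}$, and let $\mu_{x,\be}$ be the weak$^*$ limit of $\mu^S_{x,\be}$ in $C([0,\be])^*$.
The integrals of continuous vector-valued mappings then converge in norm, so both estimates pass to the limit.
If $\om_{\ga_x}[\al,\be]>\ve$, then $\mu^S_{x,\be}$ vanishes on the clopen set $[0,\al]$ for all large $S$, and hence so does $\mu_{x,\be}$.
\end{proof}

\begin{proposition}\label{p:cut}
Let $\{\ga_x\}$ be admissible, $\ve>0$, and $K_1=6K_0+1$.
There are probabilities $\nu_x$ on $[0,\kappa)$, $x\in U_X$, with the following property.
For each $x_0\in U_X$ there are an open ball $V\subset U_X$ centred at $x_0$, ordinals $\al\le\be<\kappa$, a $1$-Lipschitz $\Phi\colon V\to\ell_\infty^N$, and probabilities $\nu_{x,a}$ on $[\al,\be]$, $x\in V$, $a\in\ell_\infty^N$, such that
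\begin{enumerate}[(i)]
\item $\nu_x=\nu_{x,\Phi(x)}$, and $\nu_{x,a}$ is determined by $a$ and the restriction of $\ga_x$ to $[0,\be]$;
\item $d_\al(x_0)\le5\ve$, and $d_\xi(x_0)>\ve/4$ for $\xi<\be$;
\item for every dominated system the mapping $(x,a)\mapsto\int F_x\d\nu_{x,a}$ is $K_1$-Lipschitz in each variable.
\end{enumerate}
\end{proposition}
\begin{proof}
To get a locally finite construction we perturb the tails by their jumps, in the spirit of Michel Talagrand's renorming of spaces of continuous functions on ordinals \cite{T}.
For $\be<\kappa$ put
\[
e_\be=\sup_{\be\le\xi<\kappa}(2d_\xi-d_{\xi+1}),\qquad\vp_\be=\min\{1,(2-e_\be/\ve)^+\},
\]
and let $\vp_\kappa=1$.
Then $d_\be\le e_\be\le2d_\be$, and the functions $\vp_\be$ are $\frac3\ve$-Lipschitz and non-decreasing in~$\be$.

Let $x_0\in U_X$.
We claim that for each limit ordinal $\zeta\le\kappa$ there is $\be<\zeta$ such that $\vp_\be=\vp_\zeta$ near $x_0$.
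If $d_\zeta(x_0)=0$, take $\be$ with $2d_\be(x_0)<\ve$.
Otherwise there is a last $\xi\ge\zeta$ with $d_\xi(x_0)=d_\zeta(x_0)$, and so $e_\zeta(x_0)>d_\zeta(x_0)$.
Choose $\be<\zeta$ such that $2d_\be-d_\zeta<e_\zeta$ at $x_0$.
This inequality persists near $x_0$, and it implies $e_\be=e_\zeta$.

Put $\psi_0=\vp_0$, $\psi_{\be+1}=\vp_{\be+1}-\vp_\be$, and $\psi_\zeta=0$ for limit $\zeta$.
Descend from $\kappa$, using the claim at limit ordinals and passing to the predecessor otherwise; we reach $0$ in finitely many steps.
So there is a ball $V$ centred at $x_0$, of radius at most $\ve/8$, on which only finitely many functions $\psi_{\be_0},\dots,\psi_{\be_N}$, $\be_0<\dots<\be_N$, are not identically zero, and on which $\vp_\be=\sum_{\xi\le\be}\psi_\xi$ for all $\be\le\kappa$.
In particular $\nu_x=\sum_\be\psi_\be(x)\mu_{x,\be}$, with $\mu_{x,\be}$ from Lemma~\ref{l:ordinal}, is a probability.

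Let $\be=\be_N$ and let $\al$ be the least ordinal with $d_\al(x_0)\le5\ve$.
At a point of $V$ where $\psi_\be>0$ we have $\vp_\xi<1$, and hence $d_\xi>\ve/2$, for all $\xi<\be$.
This gives (ii).
At a point where $\psi_{\be_0}>0$ we have $d_{\be_0}<2\ve$, so $d_{\be_0}\le3\ve$ on $V$.
Consequently, for $x\in V$ the measures $\mu_{x,\be_i}$ are carried by $\{\xi\le\be;\ d_\xi(x)\le4\ve\}\subset[\al,\be]$.
Put $\Phi=\frac\ve3(\vp_{\be_0},\dots,\vp_{\be_{N-1}})$.
For $a=(a_0,\dots,a_{N-1})$ let $r_i(a)=\min\{1,\frac3\ve\max\{0,a_0,\dots,a_i\}\}$ for $0\le i<N$, $r_{-1}=0$, $r_N=1$, and
\[
\nu_{x,a}=\sum_{i=0}^N\bigl(r_i(a)-r_{i-1}(a)\bigr)\mu_{x,\be_i}.
\]
Then (i) holds.
Lemma~\ref{l:ordinal} gives the Lipschitz estimate in $x$ directly, and the estimate in $a$ through the identity
$\int F_x\d\nu_{x,a}=G_{\be_N}(x)-\sum_{i<N}r_i(a)\bigl(G_{\be_{i+1}}(x)-G_{\be_i}(x)\bigr)$.
\end{proof}

\section{Smooth approximation on super-reflexive spaces}\label{s:approx}

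In this section $X$ is super-reflexive and has \pLA k with $\CM$, and $(X,Y)$ has {\pLE} with $\CE$.
By Gilles Pisier's renorming theorem \cite{P} we may assume that for some $q\ge2$ and $0<c\le\frac14$
\begin{equation}\label{e:UC}
\Bigl\|\frac{a+b}2\Bigr\|^q+c\norm{a-b}^q\le\frac{\norm a^q+\norm b^q}2\quad\text{for all }a,b\in X.
\end{equation}
All closed subspaces of $X$ satisfy the same assumptions with the same $q$, $c$, $\CM$, $\CE$.

\subsection{Separable spaces}
We first pass {\pLE} to finite-dimensional quotients.
Averaging over a subspace is a standard device which goes back to \cite{L}.

\begin{lemma}\label{l:quotient}
Let $\pi\colon X\to E$ be a quotient mapping with $\dim E<\infty$ and let $A\subset U_E$ be finite and non-empty.
Then each $L$-Lipschitz $h\colon A\to Y$ has a $3\CE L$-Lipschitz extension to~$U_E$.
\end{lemma}
\begin{proof}
We may assume that $L>0$.
Extend $h\circ\pi$ from $\pi^{-1}(A)$ to a $\CE L$-Lipschitz $\Psi\colon X\to Y$.
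It is bounded on $\pi^{-1}(U_E)$.
Choose a finite-dimensional $X_1\subset X$ in which each $u\in E$ has a preimage of norm at most $2\norm u$, and a linear right inverse $\sigma\colon E\to X_1$ of~$\pi$.
Let $N=X_1\cap\ker\pi$ and let $h_R(u)$ be the average of $\Psi(\sigma u+w)$ over $w\in RB_N$.
Then $h_R=h$ on $A$.
For $u,u'\in U_E$ write $\sigma(u-u')=x+w_0$, where $\norm x\le2\norm{u-u'}$, $w_0\in N$, and so $\norm{w_0}\le(\norm\sigma+2)\norm{u-u'}$.
Translation by $x$ changes the average by at most $2\CE L\norm{u-u'}$.
Translation of $RB_N$ by $w_0$ changes it by $O(\norm{w_0}/R)$, uniformly on $U_E$.
So a large $R$ works.
\end{proof}

\begin{proposition}\label{p:separable}
If $X$ is separable, then $(X,Y)$ has \pLA k with a constant $C_0$ that depends only on $q$, $c$, $\CM$, $\CE$.
\end{proposition}
\begin{proof}
By {\pLE} it suffices to approximate on $U_X$ a $1$-Lipschitz $f\colon X\to Y$.
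Let $0<\ve\le1$ and $\eta_n=2^{-n}\ve$, $n\ge0$.

\emph{Step 1: a substitute for partial sums.}
This device is taken from Nigel Kalton's work on approximable spaces \cite{K}.
Embed $X$ isometrically into $Z=C([0,1])$ and let $S_m$ be the partial sum projections of a monotone basis of~$Z$.
The functions $(x,z^*)\mapsto z^*(S_mx)$ are continuous on the compact space $(B_X,w)\times(B_{X^\perp},w^*)$, are uniformly bounded, and tend to $0$ pointwise.
Hence they tend to $0$ weakly.
By Mazur's theorem there are convex combinations $T_0,T_1,\dots$ of successive disjoint finite blocks of $\{S_m\}$ such that $\dist(T_nx,X)\le\eta_n\norm x$ for $x\in X$.
These distances are attained, as $X$ is reflexive.
We have $\norm{T_n}\le1$, $T_nx\to x$, and $T_nT_m=T_n$ for $n<m$.
Put $T_{-1}=0$.

Let $x\in B_X$.
The numbers $r_n=\norm{T_nx}^q$ increase to $\norm x^q$.
For $0\le n<m$ the operator $T_{n-1}$ maps $\frac12(T_nx+T_mx)$ to $T_{n-1}x$.
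So \eqref{e:UC}, applied to the points of $X$ nearest to $T_nx$ and $T_mx$, gives
\[
c\norm{T_mx-T_nx}^q\le r_m-r_{n-1}+C_q\eta_n,
\]
where $C_q$ depends only on $q$.
By summation, the $q$-th power of the $q$-variation of $\{T_mx\}_{m\ge n}$ is at most $\frac2c(\norm x^q-r_{n-1}+C_q\eta_n)$, which tends to $0$.
Therefore, with $K_2=(2(1+C_q)/c)^{1/q}$, the sequences
\[
\ga_x(n)=K_2^{-1}(T_nx,\eta_n)\in Z\oplus_\infty\R
\]
form an admissible system.

\emph{Step 2: finite-dimensional approximations.}
Fix $n$.
Let $\pi$ be the quotient mapping of $X$ onto $E=X/(X\cap\ker T_n)$ and write $T_n=T\pi$ on $X$, where $\norm T\le1$.
Let $A$ be a maximal $\eta_n$-separated subset of $U_E$.
For $a\in A$ choose $x_a\in X$ with $\norm{x_a-Ta}\le\eta_n$.
The mapping $a\mapsto f(x_a)$ is $3$-Lipschitz.
Extend it by Lemma~\ref{l:quotient} and compose with $\pi$ to obtain a $9\CE$-Lipschitz $f_n\colon U_X\to Y$, whose value at $x$ depends only on $T_nx$.
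Comparing $\pi x$ with a nearest point of $A$ we get
\begin{equation}\label{e:fn}
\norm{f_n(x)-f(x')}\le11\CE\eta_n+\norm{T_nx-x'}\quad\text{for }x\in U_X,\ x'\in X.
\end{equation}
For $n<m$ use \eqref{e:fn} for both $n$ and $m$, with $x'$ nearest to $T_mx$.
This yields $\norm{f_n(x)-f_m(x)}\le24\CE\eta_n+\norm{T_nx-T_mx}$.
Since $\eta_n\le2(\eta_n-\eta_m)$, the system $F_x(n)=f_n(x)/(49\CE K_2)$ is dominated by $\{\ga_x\}$.

\emph{Step 3.}
Take $\nu_x$ from Proposition~\ref{p:cut} and put $g(x)=\int f_n(x)\d\nu_x(n)$.
On the support of $\nu_x$ we have $\norm{T_nx-x}\le K_2d_n(x)\le5K_2\ve$, so $\norm{g-f}\le(11\CE+5K_2)\ve$ by~\eqref{e:fn}.
Locally $g(x)=H(x,\Phi(x))$, where $H(x,a)=\int f_n(x)\d\nu_{x,a}(n)$ is $49\CE K_1K_2$-Lipschitz in each variable and depends on $x$ only through $T_0x,\dots,T_\be x$.
So Lemma~\ref{l:smooth} applies, with subspaces $X_0$ of finite codimension and $C=1$.
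\end{proof}

\begin{remark}
If the separable space $X$ has the bounded approximation property, then {\pLE} is not needed, and $(X,Y)$ has \pLA k for every Banach space $Y$.
Indeed, $f$ can be extended from the ball by the radial retraction.
Let $R_m$ be finite rank operators on $X$ that converge pointwise to the identity, and in Step~1 use the functions $z^*(S_mx-R_mx)$ on $B_X\times B_{Z^*}$.
We get convex combinations $R_n'$ of the $R_m$ with $\norm{T_nx-R_n'x}\le\eta_n\norm x$, and we can take $f_n=f\circ R_n'$.
\end{remark}

\subsection{Spaces of arbitrary density}
We use transfinite induction, so we cannot afford to lose a fixed factor in the inductive step.
The loss is removed by averaging many cuts of very different sizes.

\begin{proof}[Proof of Theorem~\ref{t:approx}]
We show by induction on $\dens X$ that $(X,Y)$ has \pLA k with every constant greater than $C_0$.
Let $X$ be non-separable.
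Being reflexive, it has a projectional resolution of the identity (\cite[Chapter~VI]{DGZ}).
Thus there are a limit ordinal $\kappa$ and projections $P_\al$, $\al\le\kappa$, of norm at most $1$, such that $P_\al P_\be=P_{\min\{\al,\be\}}$, $P_\kappa=\mathrm{Id}$, the mappings $\al\mapsto P_\al x$ are continuous, and $\dens P_\al X<\dens X$ for $\al<\kappa$.

We need two consequences of \eqref{e:UC}.
First, $c\norm{P_\be x-P_\al x}^q\le\norm{P_\be x}^q-\norm{P_\al x}^q$ for $\al<\be$.
So if $\ga_x(\al)=c^{1/q}P_\al x$, then $\om_{\ga_x}[0,\kappa]\le\norm x$.
Applying this to $P_\be x-P_\al x$ we get $\om_{\ga_x}[\al,\be]\le\norm{P_\be x-P_\al x}$.
Hence $\{\ga_x\}$ is admissible, and it is dominated by itself.
Second, if $m=2^r$, $\al_1\le\be_1\le\al_2\le\dots\le\be_m$, and $u_i\in(P_{\be_i}-P_{\al_i})X$, then
\begin{equation}\label{e:blocks}
\Bigl\|\frac1m\sum_{i=1}^mu_i\Bigr\|^q\le(1-c)^r\max_i\norm{u_i}^q.
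\end{equation}
This follows by induction on $r$, because the averages $a$, $b$ of the first and the second half of the vectors satisfy $\norm{a-b}\ge\norm{P_{\be_{m/2}}(a-b)}=\norm a$.

Let $f\colon U_X\to Y$ be $1$-Lipschitz and $\ve,\eta>0$.
Put $K_3=c^{-1/q}K_1+1$ and choose $m=2^r$ with $(1-c)^{r/q}K_3\le\eta$.
For $i=1,\dots,m$ let $\nu^i_x$ be given by Proposition~\ref{p:cut} for $\ve_i=30^{-i}\ve$, and put
\[
h(x)=\frac1m\sum_{i=1}^m\int P_\xi x\d\nu^i_x(\xi).
\]
Then $h$ maps $U_X$ into itself.
Since $\norm{x-P_\xi x}\le c^{-1/q}d_\xi(x)$, we have $\norm{f\circ h-f}\le5c^{-1/q}\ve$.

Fix $x_0\in U_X$ and let $\al_i$, $\be_i$, $\Phi_i$, $\nu^i_{x,a}$ be the corresponding local data, on a common ball~$V$.
Put $\Phi=(\Phi_1,\dots,\Phi_m)$, and let $\nu^i_{x,a}$ depend on the $i$-th group of coordinates of~$a$.
As $d_{\al_{i+1}}(x_0)\le5\ve_{i+1}<\ve_i/4$, we have $\be_i\le\al_{i+1}$.
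Let $h_i(x,a)=\int P_\xi x\d\nu^i_{x,a}(\xi)$.
Then
\[
h_i(x,a)-h_i(y,b)=\int P_\xi(x-y)\d\nu^i_{y,b}(\xi)+u_i,\qquad u_i=\int(P_\xi-P_{\al_i})x\d(\nu^i_{x,a}-\nu^i_{y,b})(\xi).
\]
The first integral has norm at most $\norm{x-y}$.
So $\norm{u_i}\le K_3(\norm{x-y}+\norm{a-b})$ by Proposition~\ref{p:cut}(iii).
Moreover $u_i\in(P_{\be_i}-P_{\al_i})X$.
By \eqref{e:blocks} the mapping $H=f\circ\frac1m\sum_ih_i$ therefore satisfies
\[
\norm{H(x,a)-H(y,b)}\le(1+\eta)\norm{x-y}+\eta\norm{a-b}.
\]
We have $f(h(x))=H(x,\Phi(x))$ on $V$, and $H$ depends on $x$ only through $P_{\be_m}x$.
The space $X/\ker P_{\be_m}$ is isometric to $P_{\be_m}X$, so by the inductive hypothesis Lemma~\ref{l:smooth} applies with any $C>C_0$.
Thus $f\circ h$ is a uniform limit of $L$-Lipschitz $C^k$-smooth mappings for each $L>C_0(1+\eta)+\CM\eta$.
Since $\ve$ and $\eta$ were arbitrary, the proof is complete.
\end{proof}

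\section{Lipschitz extension in spaces that are not super-reflexive}\label{s:dich}

Steps 1 and 2 below, as well as the passage to integer chains in Step~3, follow the construction of \cite{O}, where it is used to produce Markov chains with linear displacement.
We add a Hilbertian coordinate, which allows us to apply \pLE, and then we average the extension.

\begin{proof}[Proof of Theorem~\ref{t:dich}]
Let $(X,Y)$ have {\pLE} with $\CE$.
We show that there is an absolute constant $C$ such that
\begin{itemize}
\item[($*$)] if $P=\{0,\dots,l\}^d\subset\ell_\infty^d$ and $A\subset P$, then each $1$-Lipschitz $f\colon A\to Y$ has a $C\CE$-Lipschitz extension $P\to Y^{**}$.
\end{itemize}
This suffices.
Each finite metric space embeds into such a $P$ with distortion at most $3$, so ($*$) holds for all finite metric spaces with the constant $3C\CE$.
By the principle of local reflexivity and weak$^*$ compactness it holds also for $f$ with values in $Y^{**}$.
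Another use of weak$^*$ compactness removes the finiteness, and then we extend the identity of $Y^{**}$.

\emph{Step 1: an action of a free group.}
By a theorem of Antoine Brunel and Louis Sucheston (\cite{BS}; see \cite[Section~2.1]{O} for this formulation) there is a norm on $c_{00}$ which is finitely representable in $X$, is not changed by inserting zeros, and does not increase when two adjacent entries are replaced by their sum.
Let $E$ be the space of right-continuous step functions on $\R$ with bounded support, where $\norm u$ is the norm of the sequence of jumps of~$u$.
Then $E$ is finitely representable in $X$, and increasing homeomorphisms of $\R$ act on it isometrically.
If $t_1<\dots<t_r$, then a step function with successive values $0,u(t_1),\dots,u(t_r),0$ has norm at most $\norm u$.
Let $N_m$ be the norm of the indicator of a union of $m$ separated intervals; clearly $N_{2m}\le2N_m$.

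Consider the free group with one generator for each element of $\{-1,0,1\}^d$, and let $\pi$ be its natural homomorphism to~$\Z^d$.
Generators and their inverses are called letters.
Choose pairwise disjoint non-empty intervals $[a_s,b_s)\subset(0,1)$, one for each letter $s$, and put $A_s=[a_s,b_s)+\Z$.
Let each generator $s$ act on $\R$ as an increasing homeomorphism that commutes with $t\mapsto t+1$ and maps $\R\setminus A_{s^{-1}}$ onto $A_s$.
The same then holds for all letters.
For a reduced word $w=s_1\cdots s_n$, $n\ge1$, it follows that $w(0)\in A_{s_1}$, so $w(0)\ne0$, and that the $1$-periodic sets $J_i=s_1\cdots s_{i-1}(A_{s_i})$ decrease.

Let $R=l^2$ and let $m$ be a large multiple of $4$.
For a generator $s$ let $\chi_s$ be the indicator of $A_s\cap[0,m]$ and $\chi_{s^{-1}}=-\chi_s\circ s$.
For a word $w=s_1\cdots s_n$ put $u_w=\sum_i\chi_{s_i}\circ(s_1\cdots s_{i-1})^{-1}$.
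This function does not change when $w$ is reduced.
Let $w$ be reduced and $1\le n\le R$.
If $m$ is large enough, then on $[m/4,3m/4]$ the function $u_w$ is the sum of a constant $b$ and the indicators of $J_1,\dots,J_n$.
Since $J_1$ misses $\Z$ and $J_n\ne\emptyset$, it attains successively the values $b,b+n,b,\dots,b+n,b$, with $m/2$ occurrences of $b+n$.
The step function with these values and the step function with the single value $b$ both have norm at most $\norm{u_w}$.
Subtracting them we get $nN_{m/2}\le2\norm{u_w}$.
Hence
\begin{equation}\label{e:words}
\norm{u_w}\ge\tfrac14N_m\norm{\pi(w)}_\infty\quad\text{for all words of length at most }R.
\end{equation}

\emph{Step 2: a graph.}
Let $D_0$ consist of $0$ and the discontinuity points of $\chi_s$ for all letters $s$.
Let $D$ be the union of the sets $w(D_0)$ over the words of length at most $R$, and let $D^+$ be the union of $D$ and all $s(D)$.
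A chart is a strictly increasing mapping into $\N$.
The vertices of our graph are the pairs $(p,\vp)$, where $p\in P$ and $\vp$ is a chart on~$D$.
For each generator $s$, each $p\in P$ with $p+\pi(s)\in P$, and each chart $\theta$ on $D^+$ there is an edge $e$ from $(p,\theta|_D)$ to $(p+\pi(s),\theta\circ s|_D)$.
It carries the letter $s$ and the unit vector $v_e=\chi_s\circ\theta^{-1}/N_m$.
Traversed backwards, it carries $s^{-1}$ and $-v_e$.
(Here charts are extended to increasing homeomorphisms of $\R$; the choice of the extension does not matter.)

Consider a walk $(p_0,\vp_0),\dots,(p_n,\vp_n)$ with $n\le R$ and with the word $w=s_1\cdots s_n$.
We have $\vp_i(t)=\vp_{i-1}(s_i(t))$ whenever $t,s_i(t)\in D$, so $\vp_i=\vp_0\circ s_1\cdots s_i$ on $D_0$.
The $i$-th step carries the vector $\chi_{s_i}\circ\vp_{i-1}^{-1}/N_m$, and these vectors add up to $u_w\circ\vp_0^{-1}/N_m$.
By \eqref{e:words} this sum has norm at least $\frac14\norm{p_n-p_0}$.
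If the walk is closed, then $w(0)=0$, so $w$ is trivial and the sum is~$0$.

\emph{Step 3: extension.}
Take a finite connected subgraph with the set of edges $\mathcal E$ and fix its vertex $o$.
For a vertex $z$ let $\mathcal C_z\subset\Z^{\mathcal E}$ be the set of chains with boundary $z-o$; it is a coset of the group of cycles $\mathcal C_o$.
Put
\[
\Theta(c)=\Bigl(\sum\nolimits_ec_ev_e,\ c\Bigr)\in E\oplus_\infty\ell_2(\mathcal E).
\]
If $c\in\mathcal C_{(p,\vp)}$ and $c'\in\mathcal C_{(p',\vp')}$, then $\norm{\Theta(c')-\Theta(c)}\ge\frac14\norm{p'-p}$.
This is clear if $\norm{c'-c}_2\ge l$.
Otherwise $\norm{c'-c}_1\le R$, so $c'-c$ is a sum of a walk between the two vertices and of closed walks, all of length at most $R$, and Step~2 applies.
Thus the mapping which sends $\Theta(c)$ to $f(p)$, for $c\in\mathcal C_{(p,\vp)}$ and $p\in A$, is $4$-Lipschitz.

The span of the range of $\Theta$ embeds into $X$ with distortion bounded by an absolute constant.
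Indeed, embed first the span of the vectors $v_e$, choose finitely many functionals that $2$-norm its image, and apply Dvoretzky's theorem in the intersection of their kernels.
So our mapping has a $C\CE$-Lipschitz extension $\Psi$ to this span.
Using a radial retraction and doubling $C$ we may assume that $\norm\Psi\le\max_A\norm f$.
Fix an invariant mean on the abelian group $\mathcal C_o$ and let $F(z)\in Y^{**}$ be the weak$^*$ mean of $\Psi\circ\Theta$ over $\mathcal C_z$.
If an edge $e$ leads from $z$ to $z'$, then $\mathcal C_{z'}=\mathcal C_z+e$ and $\norm{\Theta(e)}=1$.
Hence
\[
\norm{F(z)-F(z')}\le C\CE\text{ for adjacent }z,z',\qquad F(p,\vp)=f(p)\text{ for }p\in A.
\]
By weak$^*$ compactness there is a bounded $F$ with these two properties on the whole graph.

\emph{Step 4: removing the charts.}
Identify a chart with the sequence $n_1<\dots<n_r$ of its values.
Fix a free ultrafilter on $\N$ and let $\bar F(p)=\lim_{n_1}\cdots\lim_{n_r}F(p,(n_1,\dots,n_r))$, where the limits are weak$^*$ limits along this ultrafilter.
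Variables on which an expression does not depend can be omitted from an iterated limit.
So the iterated limit of $F(p,\theta|_D)-F(p+\pi(s),\theta\circ s|_D)$ over the charts $\theta$ on $D^+$ equals $\bar F(p)-\bar F(p+\pi(s))$, and this vector has norm at most $C\CE$.
Any $p,p'\in P$ are joined in $P$ by $\norm{p-p'}_\infty$ such steps.
Therefore $\bar F$ is a $C\CE$-Lipschitz extension of $f$, and ($*$) is proved.
\end{proof}

\section{Proof of the extension theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i)$\Rightarrow$(iii) and the last assertion.
Let $k=1$, or let $X$ have \pLA k.
By Theorem~JZ it suffices to show that $(X,Y)$ has \pLA k.
If $X$ is super-reflexive, this follows from Fact~\ref{f:known}(a) and Theorem~\ref{t:approx}.
Otherwise $Y^{**}$ is an absolute Lipschitz retract by Theorem~\ref{t:dich}.
A dual space which is a Lipschitz retract of a Banach space containing it is complemented in that space (\cite{L}).
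So $Y^{**}$ is injective, which means that $Y$ is an $\mathcal L_\infty$-space (\cite{LR}).
Hence we are in case (c).
Then $Y$ is an absolute Lipschitz retract and Fact~\ref{f:known}(b) applies.

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i).
We claim that there is $C$ such that each $1$-Lipschitz mapping from a bounded uniformly discrete subset of $X$ to $Y$ has a $C$-Lipschitz extension to $X$.
If not, then by translation, scaling, and the radial retraction there are uniformly discrete sets $0\in D_n\subset B_X$ and $1$-Lipschitz $f_n\colon D_n\to Y$ with $f_n(0)=0$ that have no $n^2$-Lipschitz extension to $B_X$.
Fix a unit vector $e$ and put $A_n=10^{-n}(3e+D_n)$.
On the closed set $A=\{0\}\cup\bigcup_nA_n$ define $f(0)=0$ and $f(10^{-n}(3e+x))=10^{-n}f_n(x)/n$.
All non-zero points of $A$ are isolated and $f$ is $\frac1n$-Lipschitz on $\{0\}\cup\bigcup_{m\ge n}A_m$.
So $f$ satisfies {\cW} with $G=0$.
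Its $C^1$-smooth extension is $L$-Lipschitz near $0$ for some $L$.
For large $n$ this gives an $Ln$-Lipschitz extension of $f_n$ to $B_X$, a contradiction.

Now let $f\colon A\to Y$ be $1$-Lipschitz; we may assume that $A$ is closed and $0\in A$.
Below, $C_1$, $C_2$ depend only on $C$.
Suppose first that $A$ is bounded and put $d(x)=\dist(x,A)$.
For $n\in\Z$ let $g_n\colon X\to Y$ be $C$-Lipschitz and equal to $f$ on a maximal $2^n$-separated subset of $A$.
Then $\norm{g_n(x)-f(a)}\le C\norm{x-a}+(C+1)2^n$ for $a\in A$, so $\norm{g_n-g_{n+1}}\le C_12^n$ where $d\le2^{n+1}$.
Put $g=f$ where $d=0$, and
\begin{equation}\label{e:glue}
g=(2-2^{-n}d)\,g_n+(2^{-n}d-1)\,g_{n+1}\quad\text{where }2^n\le d\le2^{n+1}.
\end{equation}
Then $g$ is $C_2$-Lipschitz on each segment on which $d>0$, and $\norm{g(x)-g(a)}\le C_2\norm{x-a}$ whenever $d(a)=0$.
So $g$ is a $C_2$-Lipschitz extension of $f$.
If $A$ is unbounded, use \eqref{e:glue} again, this time with $d(x)=\norm x$ and with $g_n$ a $C_2$-Lipschitz extension of the restriction of $f$ to $A\cap2^{n+1}B_X$.
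\end{proof}

If $Y\ne\{0\}$, then statement (ii) forces $X$ to be an Asplund space (\cite[Section~2.6]{JZ}).
This gives a complete answer for separable domains and dual targets.

\begin{corollary}
Let $X$ be separable and let $Y\ne\{0\}$ be a Lipschitz retract of $Y^{**}$.
The $C^1$ Whitney extension theorem holds for $(X,Y)$ if and only if $X^*$ is separable and $(X,Y)$ has property \pLE.
\end{corollary}

\begin{remark}
We do not know whether {\pLE} implies Whitney's theorem for every Asplund space $X$ and every $Y$.
By Theorem~\ref{t:main}, in a counterexample $X$ would not be super-reflexive and $Y$ would be an $\mathcal L_\infty$-space; moreover, either $X$ would be non-separable, or $Y$ would not be a Lipschitz retract of its bidual.
In particular, we do not settle the case of real functions on a general non-separable Asplund space.
\end{remark}

\end{document}
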